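\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{defs}[lem]{Definitions}
\newtheorem{defsfacs}[lem]{Definitions \& Facts}
\numberwithin{equation}{section}

\newcommand{\PG}{\mathsf{PG}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\rH}{\widetilde{H}}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The threshold for homological connectivity in finite buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a finite thick irreducible building of rank $n\geq 2$ with $N$ chambers, whose thinnest panels lie in $q+1$ chambers. Keep each vertex independently with probability $p$. We show that the threshold for the vanishing of the reduced integral homology of the induced subcomplex below its top dimension is $(\log N)/q$, up to constants that depend on neither the type nor the rank. Above the threshold the subcomplex is Cohen--Macaulay and, apart from four types of small rank that we leave open, a wedge of spheres. For $p=1/2$, the case studied by Schesler \& Zaremsky, the required thickness has order $n^2\log n$. The proof combines the opposition relation with a version of the spread lemma for vector spaces.
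\end{abstract}
\maketitle

\section{Introduction}

A basic question about a random space is how dense it has to be in order to be highly connected. For graphs the answer is the connectivity theorem of Erd\H{o}s \& R\'enyi. Linial \& Meshulam \cite{LM} and Meshulam \& Wallach \cite{MW} extended it to the homology, with finite coefficients, of random subcomplexes of a simplex. Hoffman, Kahle \& Paquette \cite{HKP} located the threshold for integer coefficients up to a constant factor. Kahle \cite{Kah} treated the rational homology of random flag complexes; see \cite{Flag} for recent work on their integral homology. In this article the ambient space is a \emph{finite building}, and we keep each of its vertices independently with probability $p$. Our first result locates the threshold for this model.

\smallbreak
\textbf{Main Result A.} \emph{Consider a finite thick irreducible building of rank at least $2$ with $N$ chambers, whose thinnest panels lie in $q+1$ chambers. Up to absolute constants, the threshold for the vanishing of all reduced integral homology of a random induced subcomplex below the top dimension is $p=(\log N)/q$.}
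\medbreak

Precise statements are given in Theorems~\ref{upper} and~\ref{lower}. The example to keep in mind is the building of the projective space $\PG(n,q)$. Its vertices are the non-empty proper subspaces and its simplices are the flags. It has rank $n$ and dimension $n-1$, and $\log N$ has order $n^2\log q$. So it is enough to keep about $n^2\log q$ of the $q+1$ points of a line, and the same proportion of the subspaces of every other dimension.

Random induced subcomplexes of buildings were studied by Schesler \& Zaremsky \cite{SZ}, for $p=1/2$, fixed rank and $q\to\infty$, with a view to fibring right-angled Coxeter groups. They proved that in type $\mathsf A_n$ almost all of them are $\lfloor (n-1)/2\rfloor$-connected. They conjectured that this can be improved to $(n-2)$-connected, in every type. The homological form of this conjecture is the case $p=1/2$ of Main Result A. In nearly all types we can also pass to homotopy, right down to the threshold.

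\smallbreak
\textbf{Main Result B.} \emph{If the type is not $\mathsf A_3$, $\mathsf B_3$, $\mathsf D_4$ or $\mathsf F_4$, then $p=(\log N)/q$ is also the threshold, up to absolute constants, for the random induced subcomplex to be $(n-2)$-connected, where $n$ is the rank.}
\medbreak

Since the constants are absolute, the rank is allowed to grow. For instance, at $p=1/2$ the transition takes place when $q$ has order $n^2\log n$. We do not determine the sharp constant in the threshold.

\medbreak
There is a related model, in which one keeps all panels and deletes chambers independently. For a fixed type and coefficients in $\F_2$, it can be handled by combining a theorem of Dotterrer \& Kahle \cite{DK} with the coboundary expansion of buildings, due to Gromov and to Lubotzky, Meshulam \& Mozes \cite{LMM}. That argument is a union bound over cochains. It does not carry over to our model, because a building of large rank has far fewer vertices than panels, and so there is too little randomness.

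Our substitute comes from \emph{opposition}. For a chamber $c$, let $B_c$ be the set of vertices that lie in no chamber opposite $c$. This set has two useful properties.
\begin{itemize}
\item Adding $B_c$ to any set of vertices whatsoever produces a shellable induced subcomplex.
\item If $c$ is random, then $B_c$ contains a given simplex with $j$ vertices with probability at most $(100/q)^j$, provided that $q\geq 16n$.
\end{itemize}
We would like to replace $B_c$ by a set of independent random vertices of similar density. This is the purpose of the \emph{spread lemma} of Alweiss, Lovett, Wu \& Zhang \cite{ALWZ} and Frankston, Kahn, Narayanan \& Park \cite{FKNP}. Applied directly, it would kill one cohomology class at a time, whereas we need to kill most of a large vector space at once. We therefore prove a version for vector spaces, Lemma~\ref{vector}, which may be of independent interest.

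\section{Preliminaries}

We refer to \cite{AB,Tits} for buildings and to \cite{Bj95} for the topology of simplicial complexes. Logarithms are natural unless a base is indicated.

\subsection{Finite buildings}

Throughout, $\Delta$ is a finite thick building of type $(W,S)$ and rank $n=|S|\geq1$, with vertex set $V$ and $N$ chambers. Simplices are sets of vertices, and the empty set is a simplex. We write $V_s$ for the set of vertices of type $s$, and $V_J=\bigcup_{s\in J}V_s$. The Weyl distance is $\delta$, the length function of $W$ is $\ell$, and its longest element is $w_0$. The \emph{support} of an element of $W$ is the set of letters in any of its reduced words.

\begin{defsfacs}[\textbf{Order, links}]\label{order}
Every panel of cotype $s$ lies in the same number $q_s+1\geq3$ of chambers. We call $q=\min_s q_s$ the \emph{order} of $\Delta$. If $s_1\cdots s_k$ is a reduced word for $w$, then $q_w=q_{s_1}\cdots q_{s_k}$ chambers lie at Weyl distance $w$ from a given one. Let $N^J$ be the number of simplices of type $J\subseteq S$; they all lie in the same number of chambers. Summing $q_w$ over minimal coset representatives gives
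\[
N^J\geq q^{a(J)}\geq q^{|J|},
\]
where $a(J)$ is the number of positive roots whose support meets $J$. Summing over the subwords of a Coxeter element gives $N\geq(q+1)^n$.

The link $\Delta_\rho$ of a simplex $\rho$ is a building of rank $n-|\rho|$ and order at least $q$, or equals $\{\emptyset\}$ if $\rho$ is a chamber. A building with disconnected diagram is the join of the buildings belonging to the components, and each of those is a link.
\end{defsfacs}

\begin{defsfacs}[\textbf{Projections}]\label{projections}
Let $c,d$ be chambers, let $w=\delta(c,d)$, and let $\sigma\subseteq d$ have type $J$. The Weyl distances from $c$ to the chambers containing $\sigma$ form the coset $wW_{S\setminus J}$. Exactly one of these chambers is nearest to $c$; it is denoted by $\proj_\sigma(c)$. We have $d=\proj_\sigma(c)$ if, and only if, $\ell(ws)>\ell(w)$ for all $s\notin J$.
\end{defsfacs}

\begin{defsfacs}[\textbf{Irreducible buildings, lines}]\label{irreducible}
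Let $\Delta$ be irreducible with $n\geq 2$. By the theorems of Feit \& Higman, Higman, and Haemers \& Roos on finite generalised polygons (see \cite[Section 1.7]{VM}), its Coxeter type is one of $\mathsf A_n$, $\mathsf B_n$, $\mathsf D_n$, $\mathsf E_6$, $\mathsf E_7$, $\mathsf E_8$, $\mathsf F_4$, $\mathsf I_2(6)$, $\mathsf I_2(8)$, and $q_s\leq q^3$ for all $s$. Nodes joined by a simple bond have the same parameter. Hence
\begin{equation}\label{size}
q^{\ell(w_0)}\leq N\leq (q^3+1)^{\ell(w_0)}\leq q^{4\ell(w_0)},\qquad\text{where }\ \tfrac12n^2\leq\ell(w_0)\leq 2n^2.
\end{equation}
We number the nodes as Bourbaki does.

Fix $s\in S$ and let $I$ be the set of its neighbours in the diagram. The link of a simplex $\rho$ of type $I$ has exactly $q_s+1$ vertices of type $s$. They form the \emph{line} $L(\rho)$. Lines belonging to different simplices have at most one vertex in common (see \cite[Chapter 12]{Tits}).
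\end{defsfacs}

\subsection{Induced subcomplexes}

\begin{defs}[\textbf{Random sets, induced subcomplexes}]
A \emph{$p$-random} subset of a finite set contains each element independently with probability $p$. For a subcomplex $X$ of $\Delta$ and $Y\subseteq V$, we denote by $X[Y]$ the complex of simplices of $X$ contained in $Y$. Chain complexes are augmented, so $\rH_{-1}(X)=0$ if, and only if, $X$ has a vertex.
\end{defs}

The vanishing of homology need not survive the addition of vertices. We work with a stronger property that does.

\begin{defn}[\textbf{Ample sets}]
Let $\K$ be a field or $\Z$. A set $Y\subseteq V$ is \emph{$\K$-ample} if
\[
\rH_i(\Delta_\rho[Y];\K)=0\qquad\text{for every simplex $\rho$ of $\Delta$ and every } i\leq n-|\rho|-2.
\]
We stress that $\rho$ is not required to lie in $Y$.
\end{defn}

If $Y$ is $\K$-ample, then $\Delta[Y]$ is pure of dimension $n-1$ and Cohen--Macaulay over $\K$. By the universal coefficient theorem, $Y$ is $\Z$-ample if, and only if, it is $\F_r$-ample for every prime $r$.

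\subsection{Precise form of the main results}

Main Result A consists of the following two theorems. The first one does not need irreducibility.

\begin{theo}\label{upper}
Let $\Delta$ be a finite thick building of order $q$ with $N$ chambers. If $pq\geq 10^5\log N$, then a $p$-random set $Y\subseteq V$ is $\Z$-ample with probability at least $1-1/N$.
\end{theo}

\begin{theo}\label{lower}
There is an absolute constant $\kappa>0$ with the following property. Consider a sequence of finite thick irreducible buildings of ranks $n\geq2$, and of probabilities $p\leq1/2$, such that $pq/n\to\infty$ and $pq\leq\kappa\log N$. Then a $p$-random set $Y$ satisfies $\rH_{n-2}(\Delta[Y];\Q)\neq0$ with probability tending to $1$.
\end{theo}

By \eqref{size} we have $\log N\geq\frac12n^2\log q$, so the condition $pq/n\to\infty$ only excludes densities far below the threshold. Main Result B follows by adding a deterministic statement.

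\begin{theo}\label{spherical}
Let $\Delta$ be a finite thick irreducible building of rank $n\geq2$, not of type $\mathsf A_3$, $\mathsf B_3$, $\mathsf D_4$ or $\mathsf F_4$. If $Y$ is $\Z$-ample, then $\Delta[Y]$ is $(n-2)$-connected, and hence homotopy equivalent to a wedge of $(n-1)$-spheres.
\end{theo}

For $\PG(n,q)$ we have $N\leq (q+1)^{n(n+1)/2}\leq q^{n(n+1)}$, which gives the following.

\begin{coro}
Let $n\geq4$, and keep each non-empty proper subspace of $\PG(n,q)$ independently with probability $p\geq10^5n(n+1)(\log q)/q$. With probability at least $1-q^{-n(n+1)/2}$, the complex of flags of the remaining subspaces is homotopy equivalent to a wedge of $(n-1)$-spheres.
\end{coro}

We also record the consequence for groups. By \eqref{size}, its hypothesis holds for every irreducible building with $q\geq Cn^2\log n$, where $C$ is a suitable absolute constant.

\begin{coro}
Suppose that $n\geq2$ and $q\geq2\cdot10^5\log N$. Let $G$ be the commutator subgroup of the right-angled Coxeter group defined by the flag complex $\Delta$. Then there is an epimorphism $G\to\Z$ whose kernel is of type $\mathrm{FP}_{n-1}$ but not of type $\mathrm{FP}_n$. If $\Delta$ is as in Theorem~\ref{spherical}, the kernel can be taken to be of type $\mathrm F_{n-1}$.
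\end{coro}

\begin{proof}
Extending the method of Jankiewicz, Norin \& Wise \cite{JNW}, Schesler \& Zaremsky \cite[Section 3]{SZ} prove the following. Suppose that a finite flag complex has chromatic number $k$, and that the proportion of its induced subcomplexes which are not $(m-1)$-acyclic is less than $2^{-k-1}$. Then the corresponding commutator subgroup maps onto $\Z$ with kernel of type $\mathrm{FP}_m$. The same holds with $(m-1)$-connected and $\mathrm F_m$. Here $k=n$ and $1/N<2^{-n-1}$, so Theorems~\ref{upper} and~\ref{spherical}, with $p=1/2$, give the positive assertions.

The group $G$ acts freely and cocompactly on the $n$-dimensional Davis complex, and $\chi(G)$ is a positive multiple of $\sum_{\sigma\in\Delta}(-1/2)^{|\sigma|}$. The chambers contribute $\pm2^{-n}N$ to this sum. The other simplices contribute at most $2^{-n}N((1+2/q)^n-1)<2^{-n}N$ in absolute value. So $\chi(G)\neq0$. A kernel of type $\mathrm{FP}_n$ would have finite-dimensional rational homology, and the Wang sequence would then give $\chi(G)=0$.
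\end{proof}

\section{Proofs of the main results}

\subsection{Opposition}

Recall that chambers $c,d$ are opposite if $\delta(c,d)=w_0$, and that $B_c$ is the set of vertices lying in no chamber opposite $c$. Let $v$ be the vertex of type $s$ of a chamber $d$. By~\ref{projections}, $v\notin B_c$ means that $w_0\in\delta(c,d)W_{S\setminus\{s\}}$. Therefore
\begin{equation}\label{support}
v\in B_c\iff s\text{ belongs to the support of }w_0\,\delta(c,d).
\end{equation}

The first lemma says that the usual shelling of a building by distance from $c$ (see Bj\"orner \cite{Bj84}) restricts to every induced subcomplex containing $B_c$. The case $Z=V$ is the Solomon--Tits theorem.

\begin{lem}\label{shell}
If $B_c\subseteq Z\subseteq V$, then $\Delta[Z]$ is shellable of dimension $n-1$. In particular, its reduced homology vanishes in all degrees $i\leq n-2$.
\end{lem}

\begin{proof}
Let $\sigma\in\Delta[Z]$, and put $d=\proj_\sigma(c)$ and $w=\delta(c,d)$. If $v\in d\setminus\sigma$ has type $s$, then $\ell(ws)>\ell(w)$, and so $\ell(w_0ws)<\ell(w_0w)$. Thus $s$ is in the support of $w_0w$, and $v\in B_c$ by \eqref{support}. Hence $\proj_\sigma(c)\in\Delta[Z]$ for all $\sigma\in\Delta[Z]$. In particular, $\Delta[Z]$ is pure of dimension $n-1$.

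Order the chambers of $\Delta[Z]$ by non-decreasing distance from $c$. For such a chamber $d$, with $w=\delta(c,d)$, let $d^-$ be its face of type $\{s\mid\ell(ws)<\ell(w)\}$. A face $\sigma$ of $d$ containing $d^-$ satisfies $\proj_\sigma(c)=d$, and so lies in no earlier chamber. Every other face $\sigma$ of $d$ lies in the earlier chamber $\proj_\sigma(c)$. So the order is a shelling.
\end{proof}

\begin{lem}\label{spread}
Suppose that $q\geq16n$, and let $c$ be a uniformly random chamber. Then every simplex $\rho$ satisfies $\Prob(\rho\subseteq B_c)\leq(100/q)^{|\rho|}$.
\end{lem}

\begin{proof}
We first claim that $W$ has at most $2^{|I|}8^k$ elements with support $I$ and length $k$. We use the normal form of Cartier \& Foata \cite{CF}. In a reduced word, define the height of a letter to be one more than the largest height of an earlier letter that is equal or adjacent to it in the diagram, and to be $1$ if there is no such letter. Sorting by height only interchanges commuting letters. It yields a reduced word $A_1A_2\cdots$, where each layer $A_i$ consists of distinct commuting generators.

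Consecutive layers have no letter in common, as the word is reduced. So every letter of $A_{i+1}$ is adjacent to a letter of $A_i$. A node of a spherical diagram has at most three neighbours. Hence $A_1$ is specified by $|I|$ bits, and $A_{i+1}$, possibly empty, by $3|A_i|$ further bits. This makes $|I|+3k$ bits in total, and the claim follows.

Now let $\rho\neq\emptyset$ have type $J$, and fix a chamber $d\supseteq\rho$. If $u=w_0w$, then $q_uq_w=q_{w_0}\leq N$. So $\Prob(w_0\delta(c,d)=u)=q_w/N\leq q^{-\ell(u)}$. By \eqref{support} and the claim,
\[
\Prob(\rho\subseteq B_c)\leq\sum_{I\supseteq J}2^{|I|}\sum_{k\geq|I|}\Big(\frac8q\Big)^k
\leq2\sum_{I\supseteq J}\Big(\frac{16}q\Big)^{|I|}
\leq2\Big(1+\frac{16}q\Big)^n\Big(\frac{16}q\Big)^{|J|}.
\]
As $(1+16/q)^n\leq e$ and $32e<100$, we are done.
\end{proof}

\subsection{A spread lemma for vector spaces}

The next lemma does not involve buildings. For $\dim H=1$ it is the spread lemma of \cite{ALWZ,FKNP}, with an error term of the kind obtained by Bell \cite{Bell}. For $n=1$ it is a sampling theorem of the kind proved by Karger \cite{Kar} for matroids and by C\u{a}linescu, Chekuri \& Vondr\'ak \cite{CCV} for polymatroids. We follow the strategy of repeatedly shrinking the missing parts of sets, as in \cite{ALWZ,FKNP} and in the work of Park \& Pham \cite{PP}. The additional point is inequality \eqref{basis}, where a basis takes the place of a single set.

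\begin{lem}\label{vector}
Let $V$ be a finite set, $n\geq1$, and $H$ a finite-dimensional vector space. Let $(A_j,m_j)$ be finitely many pairs with $A_j\subseteq V$, $|A_j|\leq n$ and $m_j\in H$. For $Z\subseteq V$ put
\[
M(Z)=\langle m_j\mid A_j\subseteq Z\rangle.
\]
Let $0<\lambda\leq1/16$, and suppose that there is a random set $B\subseteq V$ such that
\begin{enumerate}
\item[$(i)$] $M(B)=H$ always, and
\item[$(ii)$] $\Prob(\rho\subseteq B)\leq\lambda^{|\rho|}$ whenever $\rho$ is contained in some $A_j$.
\end{enumerate}
If $R_1,\ldots,R_t$ are independent $16\lambda$-random subsets of $V$, then
\[
\E\codim M(R_1\cup\cdots\cup R_t)\leq 2n\,2^{-t}\dim H.
\]
\end{lem}

\begin{proof}
Take $B$ independent of the $R_i$. For $U\subseteq V$ and $k\geq1$, define the random subspace
\[
M_k(U)=\langle m_j\mid A_j\subseteq U\cup B,\ |A_j\setminus U|<k\rangle.
\]
Then $M_1(U)=M(U)$, and $M_k(U)=H$ for $k>n$, by $(i)$.

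\textbf{Step I.} Fix $U$ and an even $k\geq2$, and let $R$ be $16\lambda$-random and independent of $B$. We claim that
\begin{equation}\label{halving}
\E\codim M_{k/2}(U\cup R)\leq\E\codim M_k(U)+2^{-k}\codim M(U).
\end{equation}
For $Z\subseteq V$ and $\emptyset\neq\rho\subseteq Z$, put
\[
P(Z)=\langle m_j\mid A_j\subseteq U\cup Z,\ |A_j\setminus U|<k\rangle,\qquad
d(Z,\rho)=\dim\Big(P(Z)\Big/\sum_{v\in\rho}P(Z\setminus\{v\})\Big).
\]
Among the listed generators of $P(Z)$, choose a basis of $P(Z)$ modulo $M(U)$. It has at most $\codim M(U)$ members. The sum in the definition of $d(Z,\rho)$ contains $M(U)$. It also contains every basis member $m_j$ with $\rho\not\subseteq A_j\setminus U$. So $d(Z,\rho)$ is at most the number of basis members with $\rho\subseteq A_j\setminus U$. In particular, $d(Z,\rho)=0$ unless $\rho$ is contained in some $A_j$, and
\begin{equation}\label{basis}
\sum_{\emptyset\neq\rho\subseteq Z}d(Z,\rho)\leq2^k\codim M(U).
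\end{equation}

Starting from $M_{k/2}(U\cup R)$, add the spaces $P(R\cup\rho)$, for $\rho\subseteq B\setminus R$, in order of increasing $|\rho|$. Those with $|\rho|<k/2$ are already contained in $M_{k/2}(U\cup R)$. Each of the others raises the dimension by at most $d(R\cup\rho,\rho)$. The final sum contains $P(B)=M_k(U)$. By $(ii)$ and independence,
\[
\E\codim M_{k/2}(U\cup R)-\E\codim M_k(U)\leq\sum_{|\rho|\geq k/2}\lambda^{|\rho|}\,\E\,d(R\cup\rho,\rho).
\]
The set $R\cup\rho$ is distributed as $R$ conditioned on $\rho\subseteq R$, an event of probability $(16\lambda)^{|\rho|}$. So the right-hand side equals
\[
\E\sum_{\rho\subseteq R,\ |\rho|\geq k/2}16^{-|\rho|}\,d(R,\rho).
\]
By \eqref{basis}, this is at most $4^{-k}2^k\codim M(U)$, which proves \eqref{halving}.

\textbf{Step II.} Put $U_t=R_1\cup\cdots\cup R_t$ and $h_t=\E\codim M(U_t)$. Let $a$ be the integer with $n<2^a\leq2n$. We show by induction that $h_t\leq2^{a-t}\dim H$. This is trivial for $t\leq a$. For $t>a$ and $1\leq i\leq a$, condition on $U=U_{t-i}$ and apply \eqref{halving} with $k=2^i$ and $R=R_{t-i+1}$. These $a$ inequalities telescope. As $M_{2^a}(U_{t-a})=H$ and $2^i\geq2i$, we obtain
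\[
h_t\leq\sum_{i=1}^a4^{-i}h_{t-i}\leq\sum_{i=1}^a2^{-i}\,2^{a-t}\dim H\leq2^{a-t}\dim H.\qedhere
\]
\end{proof}

\subsection{Above the threshold---Coefficients in a field}

In this subsection we fix a field $\K$ of coefficients. For a simplex $\rho$ of $\Delta$ and $Y\subseteq V$, put
\[
b_\rho(Y)=\dim\rH_{n-|\rho|-2}(\Delta_\rho[Y]).
\]
We will repeatedly use the following estimate. Let $X$ be a complex with $\Delta[Y]\subseteq X\subseteq\Delta$. Filter the relative chain complex of $(X,\Delta[Y])$ by the number of vertices outside $Y$. The associated graded complex is a direct sum, over the non-empty simplices $\rho\in X$ disjoint from $Y$, of the chain complexes of $X_\rho[Y]$ shifted by $|\rho|$. Here $X_\rho$ is the link of $\rho$ in $X$. Hence
\begin{equation}\label{filtration}
\dim H_i(X,\Delta[Y])\leq\sum_{\emptyset\neq\rho\in X,\ \rho\cap Y=\emptyset}\dim\rH_{i-|\rho|}(X_\rho[Y]).
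\end{equation}

\begin{lem}\label{monotone}
A set $Y$ is $\K$-ample if, and only if, $b_\rho(Y)=0$ for all $\rho$. Every set containing a $\K$-ample set is $\K$-ample.
\end{lem}

\begin{proof}
Suppose that all $b_\rho(Y)$ vanish. By induction on the rank, the condition for ampleness holds at every $\rho\neq\emptyset$. By \eqref{filtration},
\[
H_i(\Delta[Z],\Delta[Y])=0\qquad\text{for all } Z\supseteq Y \text{ and } i\leq n-2.
\]
Taking $Z=V$ and using Lemma~\ref{shell}, we get $\rH_i(\Delta[Y])=0$ for $i\leq n-3$. For $i=n-2$ this is assumed. So $Y$ is ample, and the converse is trivial. The same display now gives $\rH_i(\Delta[Z])=0$ for $i\leq n-2$. Applying this in every link proves the second assertion.
\end{proof}

The next lemma is the heart of the proof. Adding a few random vertices destroys most of the existing homology, and whatever new homology appears is accounted for by smaller links.

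\begin{lem}\label{sprinkle}
Suppose that $q\geq\max\{16n,1600\}$. Let $Y\subseteq V$, and let $R$ be the union of $t$ independent $(1600/q)$-random subsets of $V$. Then every simplex $\sigma$ satisfies
\[
\E\,b_\sigma(Y\cup R)\leq2n\,2^{-t}\,b_\sigma(Y)+\sum_{\rho\supsetneq\sigma}b_\rho(Y).
\]
\end{lem}

\begin{proof}
If $\sigma$ is a chamber, both sides vanish. Otherwise, passing to $\Delta_\sigma$ does not increase the rank or decrease the order, so the bound of Lemma~\ref{spread} remains valid there with the same $q$. We may therefore assume $\sigma=\emptyset$. Put $H=\rH_{n-2}(\Delta[Y])$ and $\beta=\sum_{\rho\neq\emptyset}b_\rho(Y)$.

For each simplex $\rho$ disjoint from $Y$ with $0<|\rho|<n$, choose a set $T_\rho$ of chambers of $\Delta_\rho$, contained in $Y$, whose boundaries form a basis of the space of $(n-|\rho|-2)$-boundaries of $\Delta_\rho[Y]$. Let $X\subseteq\Delta$ consist of
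\begin{itemize}
\item all simplices that are not chambers,
\item the chambers contained in $Y$, and
\item the chambers $\rho\cup\tau$ with $\rho$ as above and $\tau\in T_\rho$.
\end{itemize}
By construction, $X_\rho[Y]$ has no homology in degree $n-|\rho|-1$, and its homology in degree $n-|\rho|-2$ has dimension $b_\rho(Y)$. No chamber of $X$ is disjoint from $Y$. So, for every $Z\supseteq Y$, estimate \eqref{filtration} gives
\[
H_{n-1}(X[Z],\Delta[Y])=0\quad\text{and}\quad\dim H_{n-2}(X[Z],\Delta[Y])\leq\beta.
\]
Hence $H$ embeds in $\rH_{n-2}(X[Z])$ with codimension at most $\beta$.

Taking $Z=V$, choose a linear map $f\colon\rH_{n-2}(X)\to H$ which is the identity on $H$. For each chamber $d$ of $\Delta$, put $A_d=d\setminus Y$ and $m_d=f[\partial d]$, and define $M(\cdot)$ as in Lemma~\ref{vector}. Note that $M(Y\cup Z)=M(Z)$ for all $Z$.

Now let $Z\supseteq Y$. The composite $\rH_{n-2}(X[Z])\to\rH_{n-2}(X)\to H$ is the identity on $H$, so it is onto and its kernel has dimension at most $\beta$. The space $\rH_{n-2}(\Delta[Z])$ is the quotient of $\rH_{n-2}(X[Z])$ by the classes $[\partial d]$ with $d\subseteq Z$. The images of these classes span $M(Z)$. We thus obtain a surjection $\rH_{n-2}(\Delta[Z])\to H/M(Z)$ whose kernel has dimension at most $\beta$. In other words,
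\begin{equation}\label{sandwich}
\codim M(Z)\leq b_\emptyset(Z)\leq\codim M(Z)+\beta.
\end{equation}
For $Z=Y\cup B_c$, the first inequality and Lemma~\ref{shell} show that $M(B_c)=H$ for every chamber $c$. Each $A_d$ is a simplex. So by Lemma~\ref{spread}, the hypotheses of Lemma~\ref{vector} hold for $B=B_c$, with $c$ uniformly random and $\lambda=100/q$. The second inequality in \eqref{sandwich}, for $Z=Y\cup R$, completes the proof.
\end{proof}

To avoid losing a factor $n$, we treat all links at once instead of one rank after the other.

\begin{prop}\label{field}
If $pq\geq5\cdot10^4\log N$, then a $p$-random set is $\K$-ample with probability at least $1-N^{-5}$.
\end{prop}

\begin{proof}
Since $p\leq1$ and $\log N\geq n$, we have $q\geq5\cdot10^4n$, so Lemma~\ref{sprinkle} applies. Put $\mu=4nq\leq q^2/4$ and $t=\lceil\log_2\mu\rceil\leq2\log_2q$, and define
\[
\Phi(Y)=\sum_{\rho\in\Delta}\mu^{|\rho|}\,b_\rho(Y).
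\]
This is a non-negative integer, and by Lemma~\ref{monotone} it vanishes exactly when $Y$ is ample. For each simplex $\rho$,
\[
\sum_{\sigma\subsetneq\rho}\mu^{|\sigma|}=\mu^{|\rho|}\big((1+1/\mu)^{|\rho|}-1\big)\leq\frac{2n}\mu\,\mu^{|\rho|}.
\]
So, with $R$ as in Lemma~\ref{sprinkle},
\[
\E\,\Phi(Y\cup R)\leq\Big(2n\,2^{-t}+\frac{2n}\mu\Big)\Phi(Y)\leq\frac{\Phi(Y)}q.
\]
We have $b_\rho(\emptyset)=1$ if $\rho$ is a panel, and $b_\rho(\emptyset)=0$ otherwise. Hence $\Phi(\emptyset)\leq\mu^{n-1}nN\leq q^{2n}N\leq N^3$.

Let $Y$ be the union of $k=\lceil8\log N/\log q\rceil\leq9\log N/\log q$ independent copies of $R$. Then $\E\,\Phi(Y)\leq N^3q^{-k}\leq N^{-5}$, so $Y$ is ample with probability at least $1-N^{-5}$. The set $Y$ is $p'$-random, where
\[
p'\leq\frac{1600\,kt}q\leq\frac{28800\log_2N}q\leq p.
\]
The assertion follows, since supersets of ample sets are ample.
\end{proof}

\subsection{Above the threshold---Integer coefficients}

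As in \cite{HKP}, we bound the number of primes that can cause torsion, and deal with them using fresh randomness.

\begin{proof}[Proof of Theorem~\ref{upper}]
We may assume that $Y\supseteq Y_1\cup Y_2$, where $Y_1$ and $Y_2$ are independent and $(p/2)$-random. By Proposition~\ref{field}, $Y_1$ is $\Q$-ample with probability at least $1-N^{-5}$. Fix such a $Y_1$.

For each simplex $\rho$, the number $b_\rho(Y_1)$ is determined, over any field, by the ranks of two boundary matrices of $\Delta_\rho[Y_1]$. Each matrix has at most $nN$ columns, and each column has at most $n$ non-zero entries, all equal to $\pm1$. In each matrix choose a non-zero minor of maximal size, the empty minor being $1$. By Hadamard's inequality its absolute value is at most $n^{nN/2}$, so it has at most $n^2N/2$ prime divisors.

There are at most $2^nN$ simplices. So the set $\Pi$ of primes dividing one of the chosen minors has size at most $2^nn^2N^2\leq N^3$. For a prime $r\notin\Pi$, all these ranks are the same over $\F_r$ as over $\Q$, and hence $Y_1$ is $\F_r$-ample by Lemma~\ref{monotone}. By Proposition~\ref{field}, with probability at least $1-N^{-2}$ the set $Y_2$ is $\F_r$-ample for all $r\in\Pi$. In that event $Y$ is $\F_r$-ample for every prime $r$, and hence $\Z$-ample. Finally, $N^{-5}+N^{-2}\leq N^{-1}$.
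\end{proof}

\subsection{Below the threshold}

The obstruction is a panel of $\Delta[Y]$ that lies on a cycle but in no chamber. We first choose a suitable cotype.

\begin{lem}\label{node}
There is an absolute constant $\alpha>0$ with the following property. If $\Delta$ is irreducible and $n\geq2$, then there is a node $s$, with set of neighbours $I$, such that $q_s=q$ and
\[
N^J\geq q^{|J|}N^\alpha\qquad\text{for all non-empty } J\subseteq I\cup\{s\}.
\]
\end{lem}

\begin{proof}
By~\ref{order} and \eqref{size}, it suffices that each node of $I\cup\{s\}$ lies in the support of at least $4\alpha\,\ell(w_0)$ non-simple positive roots. Every node lies in the support of at least one such root. So for the finitely many types of rank at most $10$, any $s$ with $q_s=q$ will do.

For $n>10$ the type is $\mathsf A_n$, $\mathsf B_n$ or $\mathsf D_n$, and $\ell(w_0)\leq n^2$. If the type is $\mathsf B_n$ and $q_n<q_1$, take $s=n$. The nodes $n-1$ and $n$ then lie in the support of all $\binom n2$ roots $e_i+e_j$. In all other cases take $s=\lceil n/2\rceil$. A node $k$ with $|k-s|\leq1$ lies in the support of the $k(n-k)$ roots $e_i-e_j$ with $i\leq k<j\leq n$, only one of which is simple.
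\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Take $s$, $I$ and $\alpha$ from Lemma~\ref{node}, and put $\kappa=\alpha/4$. The hypotheses imply $N\to\infty$, and we may assume $pq\geq1$.

\textbf{Step I.} Let $\xi$ be the number of simplices $\rho$ of type $I$ with $\rho\subseteq Y$ and $L(\rho)\cap Y=\emptyset$. As $1-p\geq e^{-2p}$,
\[
\E\,\xi=N^Ip^{|I|}(1-p)^{q+1}\geq N^\alpha e^{-3pq}\geq N^{\alpha/4}\to\infty.
\]
For $\rho\neq\rho'$, divide the probability that both are counted by the product of the two separate probabilities. The ratio is $p^{-|\rho\cap\rho'|}$ if the two lines are disjoint. If they meet, they do so in one vertex, and there is an extra factor $(1-p)^{-1}\leq1+2p\leq2$.

For independent uniform $\rho$ and $\rho'$, the lines meet with probability at most $(q+1)^2/|V_s|\leq4qN^{-\alpha}$. The faces of type $J\subseteq I$ agree with probability $1/N^J$. Since $|I|\leq3$, Lemma~\ref{node} gives
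\[
\frac{\E\,\xi^2}{(\E\,\xi)^2}\leq\frac1{\E\,\xi}+1+8pqN^{-\alpha}+2\sum_{\emptyset\neq J\subseteq I}\frac{p^{-|J|}}{N^J}=1+o(1).
\]
By Chebyshev's inequality, $\xi\geq\frac12\E\,\xi$ with probability tending to $1$.

\textbf{Step II.} Let $\Gamma=\Delta[Y\setminus V_s]$. Its $(n-2)$-simplices are panels of cotype $s$, and their expected number is $E=p^{n-1}N/(q+1)$. Call such a panel \emph{loose} if its coefficient in every rational $(n-2)$-cycle of $\Gamma$ is zero. The boundaries of the loose panels are linearly independent. So there are at most as many loose panels as simplices of $\Gamma$ with $n-2$ vertices. Their expected number is therefore at most
\[
n\,p^{n-2}\,\frac{N}{(q+1)^2}\leq\frac n{pq}\,E=o(E).
\]

Let $\rho$ have type $I$, and condition on $\rho\subseteq Y$. The number $D_\rho$ of panels of $\Gamma$ containing $\rho$ has mean $D=E/(N^Ip^{|I|})$. It is the number of chambers contained in $Y$ of a building whose set of types is $S'=S\setminus(I\cup\{s\})$. Two independent uniform chambers of that building have the same face of type $J$ with probability at most $q^{-|J|}$. Hence
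\[
\frac{\E D_\rho^2}{D^2}\leq\sum_{J\subseteq S'}(pq)^{-|J|}\leq\Big(1+\frac1{pq}\Big)^n=1+o(1),
\]
and $D_\rho<D/2$ has conditional probability $o(1)$, uniformly in $\rho$.

Call a simplex $\rho\subseteq Y$ of type $I$ \emph{bad} if all panels of $\Gamma$ containing it are loose. A bad simplex has $D_\rho<D/2$ or lies in at least $D/2$ loose panels. Each panel of $\Gamma$ has just one face of type $I$. So the expected number of bad simplices is $o(N^Ip^{|I|})+o(E/D)=o(N^Ip^{|I|})$.

\textbf{Step III.} Being bad depends only on $Y\setminus V_s$, and so is independent of the event $L(\rho)\cap Y=\emptyset$. Hence the expected number of bad simplices counted by $\xi$ is $o(\E\,\xi)$. By Step I and Markov's inequality, with probability tending to $1$ some $\rho$ counted by $\xi$ is not bad. Then some panel $\pi\supseteq\rho$ of cotype $s$ has a non-zero coefficient in a rational cycle of $\Gamma$. As $L(\rho)\cap Y=\emptyset$, the panel $\pi$ lies in no chamber of $\Delta[Y]$. So this cycle is not a boundary in $\Delta[Y]$.
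\end{proof}

\subsection{The fundamental group}

We use two consequences of van Kampen's theorem. Attaching a cone to a connected complex along a connected subcomplex induces a surjection of fundamental groups. If that subcomplex is simply connected, it induces an isomorphism. We also use that $\Delta[V_J]$ is shellable of dimension $|J|-1$ for every $J\subseteq S$ (see \cite{Bj84}), and hence $(|J|-2)$-connected.

\begin{lem}\label{three}
If $Y\supseteq V_J$ for some $J\subseteq S$ with $|J|\geq3$, then $\Delta[Y]$ is simply connected.
\end{lem}

\begin{proof}
The complex $\Delta[V_J]$ is simply connected. Add the other vertices $v$ of $Y$ one at a time. Each step attaches a cone along a complex $\Delta_v[Z]$ with $Z\supseteq V_J$. This complex is connected, because $\Delta_v[V_J]$ is connected and every other vertex of $\Delta_v$ has a neighbour in it.
\end{proof}

\begin{lem}\label{projective}
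Let $\Gamma$ be the building of a finite projective space of dimension $3$. Suppose that $Y$ consists of all lines, all planes, and a set $P$ of points meeting every line. Then $\Gamma[Y]$ is simply connected.
\end{lem}

\begin{proof}
For $x\in P$, let $\Gamma^x$ be the complex of flags of members of $Y$ that contain $x$. These complexes cover $\Gamma[Y]$, since the smallest member of a flag contains a point of $P$. If $x_1,\ldots,x_k\in P$ span the whole space, then the $\Gamma^{x_i}$ have no common vertex. Otherwise their intersection is a cone with apex $\langle x_1,\ldots,x_k\rangle\in Y$. By the nerve theorem \cite[Theorem 10.6]{Bj95}, $\Gamma[Y]$ is homotopy equivalent to the nerve of the cover. The nerve contains every set of at most three points of $P$, and so is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spherical}]
For $n=2$ the assertion is that $\Delta[Y]$ is connected, which is part of ampleness. So let $n\geq4$. By the Hurewicz theorem it suffices to show that $\Delta[Y]$ is simply connected.

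Suppose that $\Delta_v[Y]$ is simply connected for all $v\in V_s$. No two vertices of $V_s$ are adjacent, so replacing $Y$ by $Y\cup V_s$ amounts to attaching cones along these complexes, and does not change the fundamental group. The new set is still ample, by Lemma~\ref{monotone}. In this situation we say that we can \emph{add the type $s$}.

Call a node \emph{inner} if it has at least two neighbours. If $v$ has inner type, then $\Delta_v$ is the join of two links of positive rank, one of which has rank at least $2$. As $Y$ is ample, $\Delta_v[Y]$ is the join of a non-empty complex and a connected complex, and so is simply connected. Hence we can add all inner types. If there are at least three of them, Lemma~\ref{three} finishes the proof. Two cases remain.
\begin{enumerate}
\item[$(i)$] \emph{The type is $\mathsf A_4$ or $\mathsf B_4$.} We may assume $Y\supseteq V_2\cup V_3$. The link of a vertex $v$ of type $4$ is the building of a projective space of dimension $3$, all of whose lines and planes lie in $Y$. By ampleness, each of its lines has a point in $Y$. So $\Delta_v[Y]$ is simply connected by Lemma~\ref{projective}. We can add the type $4$ and apply Lemma~\ref{three}.
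\item[$(ii)$] \emph{The type is $\mathsf D_5$.} Again we may assume $Y\supseteq V_2\cup V_3$. The link of a vertex of type $5$ has type $\mathsf A_4$, and $Y$ meets it in an ample set. By $(i)$ we can add the type $5$, and Lemma~\ref{three} applies.\qedhere
\end{enumerate}
\end{proof}

\end{document}
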